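\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An elementary proof of the Chida--Wakatsuki non-vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chida and Wakatsuki proved that the newform of weight $8$ and level $2$ and the newform of weight $4$ and level $6$ have a non-zero central $L$-value after every twist by a negative prime discriminant with root number $+1$.
We give a short proof of both results using Birch's formula and the Euclidean algorithm.
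Waldspurger's theorem, quaternion algebras and forms of half-integral weight are not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a newform $f$ of even weight on $\Gamma_0(N)$, write $\pi_f$ for the associated automorphic representation of $\mathrm{PGL}_2(\A)$.
For a quadratic field $E$, write $\Delta_E$ for its discriminant and $\eta_E$ for its quadratic character.
By a theorem of Ono and Skinner \cite{OS}, the value $L(\frac12,\pi_f\otimes\eta_E)$ is non-zero for $\gg X/\log X$ fields with $|\Delta_E|\le X$.
In weight at least $6$, it is expected to vanish for only finitely many $E$ with root number $\eps(\frac12,\pi_f\otimes\eta_E)=1$ (see \cite{CKRS}).
Kohnen and Zagier \cite{KZ} established non-vanishing for Ramanujan's $\Delta$-function and all prime discriminants $p\equiv5\bmod 8$.
Chida and Wakatsuki \cite[Theorems 1.2 and 1.3]{CW} found two forms for which all negative prime discriminants can be treated.
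Our purpose is to give a simpler proof of their two theorems.

\begin{thm}[Chida--Wakatsuki]\label{thm:1}
Put $f(z)=\eta(z)^8\eta(2z)^8\in S_8(\Gamma_0(2))$.
If $-\Delta_E$ is a prime number and $\eps(\frac12,\pi_f\otimes\eta_E)=1$, then $L(\frac12,\pi_f\otimes\eta_E)\neq0$.
\end{thm}

\begin{thm}[Chida--Wakatsuki]\label{thm:2}
Put $f(z)=\eta(z)^2\eta(2z)^2\eta(3z)^2\eta(6z)^2\in S_4(\Gamma_0(6))$.
If $-\Delta_E$ is a prime number and $\eps(\frac12,\pi_f\otimes\eta_E)=1$, then $L(\frac12,\pi_f\otimes\eta_E)\neq0$.
\end{thm}

The proof in \cite{CW} moves $f$ to definite quaternion algebras by the Jacquet--Langlands correspondence.
There a toric period is expressed through optimal embeddings and shown to have the parity of the class number of $E$.
Genus theory, a computation of local root numbers and Waldspurger's theorem then give the result.
More recently, Jin \cite{Jin} (level $1$) and Wang \cite{Wang} (levels $2$ and $6$) proved non-vanishing theorems for infinite families of eigenforms.
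One of Wang's families contains the form of Theorem \ref{thm:1}, while for the form of Theorem \ref{thm:2} his results concern positive discriminants.
Both authors study forms of half-integral weight modulo $2$, and pass to $L$-values by the theorem of Waldspurger or of Kohnen and Zagier.

We work with $f$ itself.
Let us describe the argument for Theorem \ref{thm:1}.
Put $p=-\Delta_E$, so that the root number condition reads $p\equiv3\bmod8$.
By Birch's formula, the central value is a non-zero multiple of
\begin{equation}\label{eq:intro}
\sum_{e=1}^{(p-1)/2}\Bigl(\frac ep\Bigr)J_e,
\qquad\text{where}\quad
J_e=\frac{\im\int_{e/p}^{i\infty}f(z)(pz-e)^3\,dz}{60\int_0^\infty f(it)\,t^2\,dt}.
\end{equation}
The map $x\mapsto x/(2x-1)$ sends a fraction in $(0,1)$ with odd denominator $d$ to a fraction with smaller odd denominator $d'$.
A direct calculation shows that it changes the normalized period by an odd multiple of $(d^2-d'^2)/8$.
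Hence every $J_e$ is an integer congruent to $(p^2-1)/8$ modulo $2$.
So \eqref{eq:intro} is a sum of an odd number of odd integers, and cannot be zero.
For $p=11$, for example, it is $15-3-3+57+15=81$.

For Theorem \ref{thm:2} and $p>3$, the same descent shows that the central value is a non-zero multiple of
\begin{equation}\label{eq:T}
T(p)=\sum_{\substack{A,B\ge1\\ 2A+3B=p}}(2A-3B)\,R(A)\,R(B),
\qquad\text{where}\quad R(A)=\sum_{d\mid A}\Bigl(\frac dp\Bigr).
\end{equation}
When the root number is $+1$, exactly one term of this sum has minimal $2$-adic valuation.

Apart from the modularity of $f$ and of $\eta$, the proof of Theorem \ref{thm:1} uses only Cauchy's theorem, the basic properties of Legendre symbols and Gauss sums, and the functional equation, which serves to interpret the hypothesis.
Theorem \ref{thm:2} also needs the classical representations of primes by $2x^2+3y^2$ and $4x^2+3y^2$.
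No tables or machine computations are involved.

The tools have a long history.
Reducing periods by the Euclidean algorithm is Manin's method \cite{Manin}, and reciprocity laws for such periods are studied in \cite{Fukuhara,Nordentoft}.
In weight $2$, Zhai \cite{Zhai} and Cai, Li and Zhai \cite{CLZ} derived non-vanishing of quadratic twists from $2$-adic properties of modular symbols.
The finite sum in \S\ref{sec:farey} is a variant, in discriminant $1$, of Zagier's sums of quadratic polynomials \cite{Zagier}, which were related to twisted central values in \cite{EGKR,MMRW,Dombrowsky}.
The parametrization used in Lemma \ref{lem:T} goes back to Heilbronn \cite{Heilbronn}.
Sums of the shape \eqref{eq:T} also come out of the Rankin--Selberg method \cite[Chapter IV]{GZ}, \cite{MR}.
What we add are the two explicit descents (Propositions \ref{prop:2} and \ref{prop:6}) and the parity arguments based on them.
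No result of the papers just mentioned is assumed.

In \S\ref{sec:2} we define the periods and prove their transformation law.
In \S\ref{sec:3} we relate them to the central value and determine the root number.
Theorem \ref{thm:1} is proved in \S\ref{sec:4}, and Theorem \ref{thm:2} in \S\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

Fractions are written in lowest terms with positive denominator.

\subsection{The eta products}

Let $f(z)=\sum_{n\ge1}a_f(n)q^n$, $q=\exp(2\pi iz)$, be one of the two forms above.
Denote its level by $N$ and its weight by $2l+2$, so that $(N,l)=(2,3)$ or $(6,1)$.
In both cases $l$ is odd and the $a_f(n)$ are real.
The product expansion shows that $f$ has the sign of $q$ when $q$ is real.
From this and $\eta(i/t)=\sqrt t\,\eta(it)$ we get, for $t>0$,
\begin{equation}\label{eq:eta}
f(it)>0,\qquad f(\tfrac12+it)<0,\qquad f\Bigl(\frac{i}{Nt}\Bigr)=N^{l+1}t^{2l+2}f(it).
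\end{equation}
We put
\[
\mu_j=\int_0^\infty f(it)\,t^j\,dt>0,\qquad \nu_j=\int_0^\infty f(\tfrac12+it)\,t^j\,dt<0 .
\]

\subsection{Periods}

Let $\Gamma$ be the group of matrices in $\mathrm{GL}_2(\Z)$ whose lower left entry is divisible by $N$.
It acts on $\PP^1(\Q)$ by fractional linear transformations.
It acts on the right on real polynomials $Q$ of degree at most $2$, preserving the discriminant, by
\[
(Q|\gamma)(z)=(Cz+D)^2\,Q(\gamma z),\qquad \gamma=\begin{pmatrix}*&*\\ C&D\end{pmatrix}.
\]
For such a polynomial $Q$ and $x\in\PP^1(\Q)$, define
\[
I(x,Q)=\im\int_x^{\infty}f(z)\,Q(z)^l\,dz .
\]
Integrals between cusps are taken along geodesics in the upper half plane.
Since $f$ is a cusp form, they converge, and they are additive by Cauchy's theorem.

\begin{lem}\label{lem:refl}
If $\gamma\in\Gamma$ fixes $y\in\PP^1(\Q)$, then for all $x$ and $Q$ we have
\begin{equation}\label{eq:refl}
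I(x,Q)-I(\gamma^{-1}x,Q|\gamma)=I(y,Q)-I(y,Q|\gamma).
\end{equation}
In particular, $I(x,Q)=I(\gamma^{-1}x,Q|\gamma)$ if $\gamma z=\pm z+n$ with $n\in\Z$.
\end{lem}
\begin{proof}
For all $\gamma\in\Gamma$ and all cusps $x$, $y$ we have
\[
\im\int_x^y f\,Q^l\,dz=\im\int_{\gamma^{-1}x}^{\gamma^{-1}y}f\,(Q|\gamma)^l\,dz .
\]
For $\gamma\in\Gamma_0(N)$ this is the substitution $z\mapsto\gamma z$.
For $\gamma=\mathrm{diag}(-1,1)$, substitute $z\mapsto-\bar z$ and use $f(-\bar z)=\overline{f(z)}$: one integral is minus the complex conjugate of the other, so their imaginary parts agree.
These matrices generate $\Gamma$.
When $\gamma y=y$, the identity is a rearrangement of \eqref{eq:refl}.
The last assertion is the case $y=\infty$.
\end{proof}

Note that \eqref{eq:refl} remains true if we multiply $I$ by a constant or add to it a function of $Q$ alone.

\section{Central values and root numbers}\label{sec:3}

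From now on $p=-\Delta_E$ is a prime.
Then $p\equiv3\bmod4$, and $\eta_E$ corresponds to the odd character $\chi=\bigl(\frac{\cdot}{p}\bigr)$.
Put $L(s,f,\chi)=\sum_n\chi(n)a_f(n)n^{-s}$.
Up to a non-zero archimedean factor, $L(\frac12,\pi_f\otimes\eta_E)$ is $L(l+1,f,\chi)$.

\subsection{Birch's formula}

Set
\[
\cP(p)=\sum_{e=1}^{p-1}\chi(e)\,I(e/p,\,pz-e).
\]
By the following standard lemma, our task is to show that $\cP(p)\ne0$.

\begin{lem}\label{lem:birch}
We have
\[
i^{l+1}\,\frac{l!\,p^{l+1/2}}{(2\pi)^{l+1}}\,L(l+1,f,\chi)=\cP(p)=2\sum_{e=1}^{(p-1)/2}\chi(e)\,I(e/p,\,pz-e).
\]
\end{lem}
\begin{proof}
As $i^{l+1}$ is real, $I(e/p,pz-e)=i^{l+1}p^l\im\int_0^\infty f(e/p+it)\,t^l\,dt$.
The Gauss sum of $\chi$ is $i\sqrt p$, so
\[
\sum_{e=1}^{p-1}\chi(e)f(e/p+it)=i\sqrt p\,\sum_{n\ge1}\chi(n)a_f(n)\exp(-2\pi nt).
\]
Taking the Mellin transform at $s=l+1$ gives the first equality.
By Lemma \ref{lem:refl} with $\gamma z=1-z$, the number $I(e/p,pz-e)$ changes sign under $e\mapsto p-e$.
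So does $\chi(e)$, and the second equality follows.
\end{proof}

\subsection{Root numbers}

The last identity in \eqref{eq:eta} says that $f$ has root number $+1$.
Twisting by a primitive real character $\chi$ of conductor prime to $N$ multiplies the root number by $\chi(-N)$ (see \cite[Theorem 3.66]{Shimura}).
Hence, for $p\nmid N$,
\begin{equation}\label{eq:root}
\eps(\tfrac12,\pi_f\otimes\eta_E)=1\iff\chi(-N)=1\iff
\begin{cases}
p\equiv3\bmod 8&\text{if $N=2$},\\
p\equiv7\text{ or }11\bmod 24&\text{if $N=6$}.
\end{cases}
\end{equation}

\section{The modular form for \texorpdfstring{$N=2$ and $l=3$}{N=2 and l=3}}\label{sec:4}

\subsection{Reciprocity law}

In this section we write $Q=2az^2+bz+c$, and $\delta=b^2-8ac$ is its discriminant.
By \eqref{eq:eta}, the substitution $t\mapsto1/(2t)$ gives $\mu_0=8\mu_6$ and $\mu_2=2\mu_4$.
Since
\[
\operatorname{Re}\bigl(Q(it)^3\bigr)=c^3-3c(b^2+2ac)t^2+6a(b^2+2ac)t^4-8a^3t^6
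\]
and $b^2+2ac=\delta+10ac$, we obtain
\[
I(0,Q)=\mu_0(c^3-a^3)+3\mu_2(a-c)(\delta+10ac)=\phi_\delta(c)-\phi_\delta(a)+30\mu_2\,ac(a-c),
\]
where $\phi_\delta(X)=\mu_0X^3-3\mu_2\delta X$.
We therefore normalize the period by
\begin{equation}\label{eq:J2}
J(x,Q)=\frac{I(x,Q)+\phi_\delta(a)}{60\mu_2},
\qquad\text{so that}\qquad
J(0,Q)=\frac{\phi_\delta(c)}{60\mu_2}+\frac{ac(a-c)}2 .
\end{equation}
Integer translations preserve $a$ and $\delta$, so $J$, like $I$, is invariant under them.

The involution $\sigma z=z/(2z-1)$ belongs to $\Gamma$ and fixes $0$.
We have $Q|\sigma=2a'z^2-(b+4c)z+c$ with $a'=a+b+2c$.
As $c$ and $\delta$ are unchanged, Lemma \ref{lem:refl} and \eqref{eq:J2} give
\begin{equation}\label{eq:rec2}
J(x,Q)-J(\sigma x,Q|\sigma)=\frac{c(a-a')(a+a'-c)}2=-(b+2c)\,\frac{Q(0)\,Q(1)}2 .
\end{equation}

\begin{prop}\label{prop:2}
Suppose that $a,b,c\in\Z$ with $b$ odd, and that $Q$ has a rational root $x=e/d$ with $d$ odd.
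Then $J(x,Q)$ is an integer, and
\[
J(x,Q)\equiv\frac{d^2-1}8\mod 2 .
\]
\end{prop}
\begin{proof}
We use induction on $d$.
The hypotheses are preserved by integer translations and by $\sigma$, so we may assume $0\le e<d$.
If $d=1$, then $x=0$ and $c=0$, and $J(x,Q)=0$ by \eqref{eq:J2}.

If $d>1$, then $\sigma x$ has denominator $d'=|2e-d|<d$.
By Gauss's lemma, $Q=(dz-e)(gz+h)$ with $g,h\in\Z$.
Here $g$ is even because $dg=2a$, and $h$ is odd because $dh-eg=b$.
The right side of \eqref{eq:rec2} is therefore the product of the odd integer $(b+2c)h(g+h)$ and the integer
\[
\frac{e(d-e)}2=\frac{d^2-1}8-\frac{d'^2-1}8 .
\]
Now apply the induction hypothesis to $(\sigma x,Q|\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

By \eqref{eq:root} we have $p\equiv3\bmod8$, so both $(p^2-1)/8$ and $(p-1)/2$ are odd.
The polynomial $pz-e$ has $a=0$, so Lemma \ref{lem:birch} gives
\[
\frac{\cP(p)}{120\mu_2}=\sum_{e=1}^{(p-1)/2}\chi(e)\,J(e/p,\,pz-e).
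\]
By Proposition \ref{prop:2}, this is a sum of an odd number of odd integers.
Hence $\cP(p)\neq0$. \qed

\section{The modular form for \texorpdfstring{$N=6$ and $l=1$}{N=6 and l=1}}\label{sec:5}

\subsection{Reciprocity laws}

In this section we write $Q=az^2+bz+c$.
For real $y$ we have $\operatorname{Re}Q(y+it)=Q(y)-at^2$.
Hence
\begin{equation}\label{eq:base6}
I(0,Q)+\mu_2a=\mu_0\,Q(0),\qquad I(\tfrac12,Q)+\mu_2a=\nu_0\,Q(\tfrac12)+(\mu_2-\nu_2)a .
\end{equation}
Since $\nu_2<0<\mu_2$, we can define
\[
J(x,Q)=\frac{I(x,Q)+\mu_2a}{12(\nu_2-\mu_2)},
\]
which is linear in $Q$.
The group $\Gamma$ contains the involutions
\[
\sigma z=\frac{z}{6z-1},\qquad \rho z=\frac{5z-2}{12z-5}.
\]
The first fixes $0$ and $\frac13$, and $(Q|\sigma)(0)=Q(0)$.
The second fixes $\frac13$ and $\frac12$, and $(Q|\rho)(\frac12)=Q(\frac12)$.
The coefficient of $z^2$ in $Q|\rho$ is $a+12(2a+5b+12c)$.
Lemma \ref{lem:refl} with $y=\infty,0,\frac12$, together with \eqref{eq:base6}, now gives
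\begin{equation}\label{eq:rec6}
J(x,Q)-J(\gamma^{-1}x,Q|\gamma)=
\begin{cases}
0&\text{if $\gamma z=\pm z+n$ $(n\in\Z)$ or $\gamma=\sigma$},\\
2a+5b+12c&\text{if $\gamma=\rho$}.
\end{cases}
\end{equation}

\subsection{Farey intervals}\label{sec:farey}

We solve this recursion explicitly.
A \emph{Farey interval} is an open interval $F=(r/u,s/v)$ with $su-rv=1$.
A fraction $e/d$ lies in $F$ if and only if the integers $m=eu-dr$ and $n=ds-ev$ are positive.
The inverse relations are
\begin{equation}\label{eq:farey}
e=rn+sm,\qquad d=un+vm .
\end{equation}
Thus a rational number lies in only finitely many Farey intervals, and an integer lies in none.
Each pair $(u,v)$ of coprime positive integers determines a Farey interval up to integer translation, and so belongs to exactly one Farey interval contained in $(0,1)$.

Call $F$ \emph{special} if one of $u$, $v$ is divisible by $2$ and the other by $3$.
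For $x\in\Q$ put
\[
K(x,Q)=\sum_{F\ni x,\ F\text{ special}}\beta_Q(F),
\qquad\text{where}\quad \beta_Q(F)=2ars+b(rv+su)+2cuv .
\]
Here $\beta_Q(F)$ is the symmetric bilinear form attached to $aX^2+bXY+cY^2$, evaluated at $(r,u)$ and $(s,v)$.

\begin{prop}\label{prop:6}
If the denominator of $x\in\Q$ is prime to $6$ and $Q(x)=0$, then $J(x,Q)=K(x,Q)$.
\end{prop}
\begin{proof}
Put $F_0=(\frac13,\frac12)$.
We first show that $K$ satisfies \eqref{eq:rec6}, where in the case $\gamma=\rho$ we assume $x\in F_0$.

An element $\gamma\in\Gamma$ preserves the greatest common divisor of a denominator with $6$.
Suppose that $F$ is special and that its closure does not contain the pole $\gamma^{-1}\infty$.
Then the images of the column vectors $(r,u)$ and $(s,v)$ under $\gamma$ have second coordinates of the same sign.
So $\gamma F$ is special, it does not contain $\gamma\infty$, and $\beta_Q(\gamma F)=\beta_{Q|\gamma}(F)$.

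The poles of $\sigma$ and $\rho$ are $\frac16$ and $\frac5{12}$.
They are not endpoints of special intervals, since $u$ and $v$ are coprime.
If a special interval contains $e/d$ with $6\mid d$, then both $un$ and $vm$ in \eqref{eq:farey} are divisible by $6$.
So $d\ge12$, and equality forces $\{u,v\}=\{2,3\}$.
Thus no special interval contains $\frac16$, and only $F_0$ contains $\frac5{12}$.
It follows that $\sigma$ and the maps $\pm z+n$ permute all special intervals, while $\rho$ permutes those other than $F_0$.
Finally, $F_0$ is defined by $|12x-5|<1$, and $12\rho x-5=1/(12x-5)$.
So $x\in F_0$ implies $\rho x\notin F_0$, and then $K(x,Q)-K(\rho x,Q|\rho)=\beta_Q(F_0)=2a+5b+12c$, as claimed.

We now use induction on the denominator of $x$.
After applying a map $\pm z+n$ we may assume $0\le x<\frac12$.
If $x=0$, then $K(x,Q)$ is an empty sum, and $J(x,Q)=0$ by \eqref{eq:base6}.
Otherwise, apply $\sigma$ if $0<x<\frac13$, and apply $\rho$ if $x\in F_0$.
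This preserves the hypotheses and the difference $J-K$.
It multiplies the denominator by $|6x-1|<1$ or $|12x-5|<1$ respectively, which completes the induction.
\end{proof}

\begin{lem}\label{lem:T}
If $p>3$, then $\cP(p)=24\chi(2)(\nu_2-\mu_2)\,T(p)$, where $T(p)$ is the sum \eqref{eq:T}.
\end{lem}
\begin{proof}
Consider the pairs $(e,F)$ with $0<e<p$ and $F$ a special interval containing $e/p$.
By \eqref{eq:farey}, they correspond bijectively to the solutions of $un+vm=p$ in positive integers such that one of $u$, $v$ is divisible by $2$ and the other by $3$.
(In any such solution $u$ and $v$ are coprime, as $p$ is prime.)
Under this correspondence $\beta_{pz-e}(F)=un-vm$, and $\chi(e)=\chi(um)$ because $m\equiv eu\bmod p$.
Proposition \ref{prop:6} therefore gives
\[
\frac{\cP(p)}{12(\nu_2-\mu_2)}=\sum_{(u,v,m,n)}\chi(um)\,(un-vm).
\]
Since $un\equiv-vm\bmod p$, we have $\chi(vn)=-\chi(um)$.
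Hence exchanging $(u,n)$ with $(v,m)$ preserves the summand, and the sum is twice its part with $2\mid u$ and $3\mid v$.
In that part, the terms with $un=2A$ and $vm=3B$ are indexed by the divisors $u/2$ of $A$ and $m$ of $B$.
They add up to $\chi(2)R(A)R(B)(2A-3B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

By \eqref{eq:root}, it suffices to treat $p=3$ and $p\equiv7,11\bmod24$.

Let $p=3$ and $Q=3z-1$, and put $j=J(\frac13,Q)$.
We have $Q|\sigma=(1-6z)Q$ and $Q|\rho=(12z-5)Q$, so $Q|\rho+2\,Q|\sigma=-3Q$.
Both involutions fix $\frac13$, so \eqref{eq:rec6} turns this identity into $(j-3)+2j=-3j$.
Thus $j=\frac12$, and $\cP(3)=2I(\frac13,Q)\ne0$.

For $p>3$ we must show that $T(p)\ne0$.
We recall a classical fact \cite[Theorem 204]{Landau}: if $D<-4$ is a discriminant and $\bigl(\frac Dp\bigr)=1$, then the reduced primitive positive forms of discriminant $D$ represent $p$ exactly four times in total.
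These forms are $x^2+6y^2$ and $2x^2+3y^2$ for $D=-24$, and $x^2+12y^2$ and $3x^2+4y^2$ for $D=-48$.
The first form of each pair is excluded below by a congruence modulo $3$ or $4$ respectively.
So each of the equations
\begin{equation}\label{eq:rep}
p=2x^2+3y^2\quad(p\equiv11\bmod24),\qquad p=4x^2+3y^2\quad(p\equiv7\bmod24)
\end{equation}
has exactly one solution in positive integers.
Note also that every factor $2A-3B$ in $T(p)$ is odd.
Moreover, for $0<A<p$ the number $R(A)$ has the parity of the number of divisors of $A$, so it is odd exactly when $A$ is a square.

If $p\equiv11\bmod24$, then by \eqref{eq:rep} exactly one term of $T(p)$ is odd.
Hence $T(p)$ is odd.

If $p\equiv7\bmod24$, then $2A+3B=p$ forces $A\equiv2\bmod3$.
So $A$ is not a square and $R(A)$ is even.
Modulo $4$, only the terms with $B=y^2$ remain.
In such a term $y$ is odd and $2A=p-3y^2\equiv4\bmod8$.
Thus $A=2A'$ with $A'$ odd, and $R(A)=(1+\chi(2))R(A')=2R(A')$.
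The term is therefore congruent to $2$ modulo $4$ if $A'$ is a square, and to $0$ otherwise.
By \eqref{eq:rep}, the first case occurs exactly once.
Hence $T(p)\equiv2\bmod4$.

In both cases $T(p)\neq0$, and the theorem follows from Lemmas \ref{lem:T} and \ref{lem:birch}. \qed

\end{document}
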